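\documentclass[]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfSig}{\mathbf{\Sigma}}

\title{The Effective Wadge Hierarchy\\ in Computable Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the inclusions between levels of the effective Wadge hierarchy of $k$-partitions in every computable metric space, allowing levels of transfinite Borel rank. The hierarchy strongly does not collapse iff some effectively open set is not effectively closed; otherwise it has one of two explicit degenerate forms. We also identify the Polish spaces in which the answer depends on the presentation, settle the cases of the real intervals and the Scott domain, and show that computable quasi-Polish spaces admit no hyperarithmetical criterion for non-collapse.
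\end{abstract}

\section{Introduction}

The effective Wadge hierarchy (EWH) in a space $X$ \cite{s19} consists of classes $\Sigma(X,T)$ of $k$-partitions of $X$, indexed by iterated labeled trees. A homomorphism $T\leq_hV$ between trees gives an inclusion between the corresponding classes. The hierarchy does not collapse if there are no other inclusions.

Building on \cite{s83}, Selivanov \cite{s21} proved that the EWH in the discrete space $\N$ strongly does not collapse, and transferred this to infinite disjoint unions. From the work of Kihara and Montalb\'an \cite{km} he obtained the stronger, uniform, property for the Baire and Cantor spaces and the corresponding domains. His transfer method requires an open surjection onto a space already treated, and he left open the cases of the real intervals and of the Scott domain $P\omega$. These results concern levels of finite Borel rank. For sets, the fine hierarchy was extended to hyperarithmetical levels by Greenberg, Qi and Turetsky \cite{gqt}.

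Here we solve the non-collapse problem for all computable metric spaces $X$, all $2\leq k\leq\omega$, and all levels named by finite trees, of any computable Borel rank. One might expect non-collapse in every infinite space, but this is false even for a convergent sequence. The correct criterion (Theorem \ref{main}) is that the first level decides everything:
\begin{center}
\em the EWH in $X$ strongly does not collapse iff $\Sigma^0_1(X)\neq\Pi^0_1(X)$.
\end{center}
When this condition fails we still determine all inclusions between the levels. A computable Polish space has a computable copy in which the condition fails precisely when it is compact and zero-dimensional and its isolated points are dense (Theorem \ref{top}). If the isolated points are not dense, as in the intervals of $\mathbb{R}$, the non-collapse is strong and uniform (Theorem \ref{unif}). In $P\omega$ the hierarchy does not collapse for $k=2$ but collapses for $k\geq3$ (Theorem \ref{scott}).

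Sections \ref{prel} and \ref{ewh} contain the definitions and elementary properties of the levels. In Section \ref{ncol} we prove non-collapse in $\N$ and in the Cantor space by a short diagonal argument that works at transfinite ranks and does not rely on \cite{s83,s21,km}. We then transfer it along embeddings. Section \ref{metric} contains the main results. Section \ref{other} treats $P\omega$ and shows how far a criterion of the above kind can be extended.

\section{Preliminaries}\label{prel}

\subsection{Spaces and effective Borel sets}

An {\em effective space} is a $T_0$-space with a numbered base in which the intersection of two basic sets is, uniformly, a c.e.\ union of basic sets. C.e.\ unions of basic sets are called {\em effectively open}. Subspaces carry the induced numbered base, and only subspaces are allowed to be empty. The Baire and Cantor spaces are denoted by $\calN$ and $\calC$. We write $[\sigma]$ for the cylinder of a string $\sigma$, and $[S]$ for the set of infinite paths through a tree $S$.

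A {\em computable metric space} is a metric space with a dense sequence $\{q_n\}$ of {\em special points} whose mutual distances are uniformly computable. Its base consists of the open balls with special centers and positive rational radii, called simply {\em balls}. If the metric is complete, the space is {\em computable Polish}. An effective space is {\em computable quasi-Polish} if it is the image of $\calN$ under a computable effectively open map.

For $\xi<\omega_1^{CK}$, with notations taken from a fixed path through Kleene's $\mathcal O$, let $\calL_\xi(X)=\Sigma^0_{1+\xi}(X)$. Thus $\calL_0(X)$ consists of the effectively open sets, and for $\xi>0$ the class $\calL_\xi(X)$ consists of the effective unions of differences of sets of lower levels. We use the following standard facts (cf.\ \cite{mo,s19}).
\begin{itemize}
\item[(F1)] $\calL_\xi$ is uniformly closed under finite intersections, effective unions and computable preimages. Boolean combinations of $\calL_\xi$-sets lie in $\calL_\eta$ for $\eta>\xi$. For $Y\subseteq X$, the $\calL_\xi(Y)$-sets are the traces of the $\calL_\xi(X)$-sets.
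\item[(F2)] $\calL_\xi(X)$ has the reduction property if $\xi>0$, and also if $\xi=0$ and $X$ is a subspace of $\N$ or $\calC$. That is, finitely many $\calL_\xi$-sets can be shrunk to pairwise disjoint $\calL_\xi$-sets with the same union.
\item[(F3)] Some set in $\calL_\xi(\N\times\N)$ has all $\calL_\xi(\N)$-sets as sections. Some set in $\calL_\xi(\calC\times\calC)$ has all boldface $\bfSig^0_{1+\xi}(\calC)$-sets as sections.
\item[(F4)] For $\xi>0$, $\calL_\xi(\N)$ is the class of sets c.e.\ in a certain oracle that computes $\emptyset'$.
\end{itemize}

\subsection{Labeled trees}

Fix $2\leq k\leq\omega$. The numbers $i<k$ are called {\em colors}. A {\em tree} is a nonempty set of strings closed under prefixes; $\sqsubseteq$ is the prefix relation and $\varepsilon$ is the root. We define labels and terms simultaneously.
\begin{itemize}
\item Every color is a {\em label}. If $T$ is a term and $\alpha<\omega_1^{CK}$, then $s_\alpha(T)$ is a label.
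\item A {\em term} is a finite tree $T$ with a label $t(\tau)$ attached to each node $\tau$.
\end{itemize}
The labelings of $T,V$ are always denoted by $t,v$. A label is identified with the one-node term carrying it. We write $a\cdot(T_1\sqcup\cdots\sqcup T_n)$ for the term with root label $a$ and immediate subtrees $T_1,\ldots,T_n$, and $c(T)$ for the set of colors occurring anywhere in $T$. Inductions on terms, or on pairs of terms, are on the total number of edges and symbols $s_\alpha$ occurring in them at any depth.

Let $a,b$ be labels that are not both colors, and let $\gamma$ be least such that one of them begins with $s_\gamma$. Define $a^-=T$ if $a=s_\gamma(T)$, and $a^-=a$ otherwise. Define $b^-$ in the same way. The relation $\leq_h$ is given by the following recursion.
\begin{itemize}
\item For colors, $i\leq_hj$ iff $i=j$.
\item For any other pair of labels, $a\leq_hb$ iff $a^-\leq_hb^-$.
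\item For any other pair of terms, $T\leq_hV$ iff there is a {\em morphism} $f:T\to V$, i.e.\ a $\sqsubseteq$-monotone map with $t(\tau)\leq_hv(f(\tau))$ for all $\tau\in T$.
\end{itemize}
This is the notation system of \cite{km,s19a}, restricted to finite trees and computable ordinals. The set $\mathcal{T}_\omega(\bar k)$ of \cite{s21} corresponds to the terms that use only $s_0$; a tree $S$ used there as a label is written here as $s_0(S)$. Every collapse exhibited below occurs among these terms. Consequently all our theorems also hold for the hierarchy indexed by $\mathcal{T}_\omega(\bar k)$.

\begin{Proposition}\label{dual}
If $T\not\leq_hV$, then there is a monotone map $g:V\to T$ such that $t(g(\sigma))\not\leq_hv(\sigma)$ for all $\sigma\in V$.
\end{Proposition}

{\em Proof.} Call $(\tau,\sigma)\in T\times V$ {\em bad} if there is no morphism from the subtree rooted at $\tau$ to the subtree rooted at $\sigma$. The pair $(\varepsilon,\varepsilon)$ is bad, and a bad pair remains bad when $\sigma$ is extended. Let $g(\varepsilon)$ be a maximal $\tau$ with $(\tau,\varepsilon)$ bad, and let $g(\sigma j)$ be a maximal $\tau\sqsupseteq g(\sigma)$ with $(\tau,\sigma j)$ bad.

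By maximality, the subtree at each child of $g(\sigma)$ has a morphism into the subtree at $\sigma$. If $t(g(\sigma))\leq_hv(\sigma)$, these morphisms together with $g(\sigma)\mapsto\sigma$ would show that $(g(\sigma),\sigma)$ is not bad. \qed

\medskip
This is the determinacy of a finite game. Games of this kind are used in \cite{gqt} to compare classes of sets.

\section{Effective Wadge hierarchy}\label{ewh}

A {\em $T$-family in $\calL_\xi(X)$} is a family $\{U_\tau\}_{\tau\in T}$ of $\calL_\xi(X)$-sets with $U_\varepsilon=X$ and $U_\tau\supseteq U_\sigma$ for $\tau\sqsubseteq\sigma$. Its {\em components} are the sets $\tilde U_\tau=U_\tau\setminus\bigcup_{\sigma\sqsupset\tau}U_\sigma$. They may overlap. Every point of $U_\tau$ lies in $\tilde U_\sigma$ for some $\sigma\sqsupseteq\tau$.

\begin{Definition}
The classes $\calL^\xi(X,T)$ of {\em $k$-partitions} $A:X\to k$ are defined by induction on $T$.
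\begin{enumerate}
\item For a color $i$, the class $\calL^\xi(X,i)$ contains only the constant $i$.
\item $\calL^\xi(X,s_\alpha(T))=\calL^{\xi+\omega^\alpha}(X,T)$.
\item If $T$ has more than one node, then $A\in\calL^\xi(X,T)$ iff there is a $T$-family in $\calL_\xi(X)$ such that $A|_{\tilde U_\tau}\in\calL^\xi(\tilde U_\tau,t(\tau))$ for all $\tau$. We call it a {\em family for $A$}.
\end{enumerate}
The EWH in $X$ consists of the levels $\Sigma(X,T)=\calL^0(X,T)$. Using the boldface Borel classes instead gives $\bfL^\xi(X,T)$ and $\bfSig(X,T)$.
\end{Definition}

The equivalence in (3) is trivially true for one-node terms as well. Since $\omega^\gamma+\omega^\alpha=\omega^\alpha$ for $\gamma<\alpha$, the labels $a,b$ in the definition of $\leq_h$ satisfy
\begin{equation}\label{shift}
\calL^\xi(X,a)=\calL^{\xi+\omega^\gamma}(X,a^-),\qquad
\calL^\xi(X,b)=\calL^{\xi+\omega^\gamma}(X,b^-).
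\end{equation}

A {\em $\xi$-selector} is a map $p:X\to T$ such that all the sets $\{x\mid\tau\sqsubseteq p(x)\}$ lie in $\calL_\xi(X)$. These sets form a $T$-family whose components are the fibers of $p$.

If $\calL_\xi(X)$ has the reduction property, then every $T$-family $\{U_\tau\}$ {\em has a selector}, meaning a $\xi$-selector $p$ with $x\in\tilde U_{p(x)}$ for all $x$. To see this, put $R_\varepsilon=X$, obtain the sets $R_{\tau j}$ by reducing the sets $R_\tau\cap U_{\tau j}$, and let $p(x)$ be the longest $\tau$ with $x\in R_\tau$.

The first four items below are basic properties of fine hierarchies (cf.\ \cite{s19,s19a}). We include the proofs.

\begin{Proposition}\label{basic}
\begin{enumerate}
\item The levels are closed under computable preimages, and in particular under restrictions. The boldface levels are closed under continuous preimages.
\item Members of $\calL^\xi(X,T)$ take values in $c(T)$, and each constant from $c(T)$ is a member.
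\item Let $X$ be partitioned into finitely many $\calL_\xi$-sets $X_j$, and let $A|_{X_j}\in\calL^\xi(X_j,T)$ for all $j$. Then $A\in\calL^\xi(X,T)$. If $T$ is a label, it suffices that $X_j\in\calL_{\xi+1}(X)$.
\item If $T\leq_hV$, then $\calL^\xi(X,T)\subseteq\calL^\xi(X,V)$.
\item Suppose that $T$ is a label or that $\xi>0$. For any $Y\subseteq X$, each $A\in\calL^\xi(Y,T)$ extends to a member of $\calL^\xi(X,T)$.
\end{enumerate}
\end{Proposition}

{\em Proof.} Each item is proved by induction on terms, for all $X$ and $\xi$ simultaneously. The case of colors is always trivial.

(1) Take preimages of families.

(2) The components cover $X$, which gives the first claim. For a constant from $c(t(\tau))$, take $U_\sigma=X$ for $\sigma\sqsubseteq\tau$ and $U_\sigma=\emptyset$ otherwise.

(3) For a label $s_\alpha(S)$, apply the induction hypothesis to $S$, using $\xi+1\leq\xi+\omega^\alpha$. For a tree with more than one node, let $\{U^j_\tau\}$ be a family for $A|_{X_j}$ and put $U_\tau=\bigcup_jU^j_\tau$. Then $\tilde U_\tau\cap X_j=\tilde U^j_\tau$, so the induction hypothesis applies on $\tilde U_\tau$.

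(4) For two labels use (\ref{shift}). Otherwise let $f:T\to V$ be a morphism and let $\{U_\tau\}$ be a family for $A$. Put $W_\sigma=\bigcup\{U_\tau\mid\sigma\sqsubseteq f(\tau)\}$. If $x\in\tilde W_\sigma$, then $x\in\tilde U_\tau$ for some $\tau$ with $\sigma\sqsubseteq f(\tau)$, and necessarily $f(\tau)=\sigma$. So $\tilde W_\sigma$ can be partitioned into finitely many $\calL_{\xi+1}$-sets, each contained in some $\tilde U_\tau$ with $f(\tau)=\sigma$. By induction and (3), $A|_{\tilde W_\sigma}\in\calL^\xi(\tilde W_\sigma,v(\sigma))$.

(5) For a label $s_\alpha(S)$, apply the induction hypothesis at $\xi+\omega^\alpha>0$. For a tree with more than one node we have $\xi>0$. Extend a family for $A$ to a $T$-family in $\calL_\xi(X)$, taking finite unions to keep it monotone. By (F2) this family has a selector $p$. By induction, $A$ extends from $Y\cap p^{-1}(\tau)$ to a member of $\calL^\xi(p^{-1}(\tau),t(\tau))$. Take the union of these extensions. \qed

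\section{Non-collapse property}\label{ncol}

We follow the terminology of \cite{s21}. The EWH in $X$ {\em does not collapse} if $\Sigma(X,T)\subseteq\Sigma(X,V)$ implies $T\leq_hV$. It {\em strongly} does not collapse if each $\Sigma(X,T)$ has a member that lies in $\Sigma(X,V)$ only when $T\leq_hV$. The two {\em uniform} versions are obtained by writing $\bfSig(X,V)$ in place of $\Sigma(X,V)$.

\subsection{A diagonal argument}

In this subsection $P$ is $\N$ or $\calC$, and finite powers of $P$ are computably identified with $P$. The symbol $\Gamma^\xi$ stands for $\calL^\xi$ if $P=\N$, and for $\bfL^\xi$ if $P=\calC$.

\begin{Proposition}\label{avoid}
Let $X\subseteq P$, $T\not\leq_hV$ and $B\in\calL^\xi(X,V)$. Then there is $A\in\calL^\xi(X,T)$ with $A(x)\neq B(x)$ for all $x\in X$.
\end{Proposition}

{\em Proof.} We use induction on the pair $T,V$. The case of two colors is clear, and for other pairs of labels we use (\ref{shift}).

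In the remaining case, let $p:X\to V$ be a selector of a family for $B$, and let $g$ be as in Proposition \ref{dual}. By induction we can define $A$ on each fiber $p^{-1}(\sigma)$ so that it belongs to $\calL^\xi(p^{-1}(\sigma),t(g(\sigma)))$ and differs from $B$ everywhere. Since $g$ is monotone, $g\circ p$ is a $\xi$-selector. Its fiber over $\tau$ is the disjoint union of the $\calL_{\xi+1}$-sets $p^{-1}(\sigma)$ with $g(\sigma)=\tau$. Applying Proposition \ref{basic}(3) to the label $t(\tau)$ on this fiber, we get $A\in\calL^\xi(X,T)$. \qed

\begin{Proposition}\label{univ}
For all $T$ and $\xi$ there is $H\in\calL^\xi(P\times P,T)$ with the following property: for all $Y\subseteq P$ and $A\in\Gamma^\xi(Y,T)$ there is $e\in P$ such that $A(x)=H(e,x)$ for all $x\in Y$.
\end{Proposition}

{\em Proof.} The construction is the usual one (cf.\ \cite{s19}). For labels the induction step is immediate. Otherwise take $H_\tau$ for $t(\tau)$ by induction, and take a universal set $W$ from (F3). Read $e\in P$ as a tuple $(e_\tau,d_\tau)_{\tau\in T}$. Put $G_\varepsilon=P\times P$ and, for $\tau\neq\varepsilon$,
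$$G_\tau=\{(e,x)\mid\exists\sigma\sqsupseteq\tau\;(e_\sigma,x)\in W\}.$$
Let $p$ be a selector of this family, and set $H(e,x)=H_\tau(d_\tau,x)$ where $\tau=p(e,x)$. Then $H\in\calL^\xi(P\times P,T)$.

Given a family $\{U_\tau\}$ for $A$, choose $e_\tau$ so that the $e_\tau$-section of $W$ has trace $U_\tau$ on $Y$. Choose $d_\tau$ so that $H_\tau(d_\tau,\cdot)$ agrees with $A$ on $\tilde U_\tau$. If $x\in Y$ and $p(e,x)=\tau$, then $x\in\tilde U_\tau$, and so $H(e,x)=A(x)$. \qed

\begin{Theorem}\label{base}
For all $T$ and $\xi$ there is $\Omega^\xi_T\in\calL^\xi(P,T)$ such that, for every $V$,
$$\Omega^\xi_T\in\Gamma^\xi(P,V)\quad\text{iff}\quad T\leq_hV.$$
For $P=\N$ it is many-one complete in $\calL^\xi(\N,T)$. In particular, the EWH strongly does not collapse in $\N$, and strongly uniformly does not collapse in $\calC$.
\end{Theorem}

{\em Proof.} Let $H_T,H_V$ be given by Proposition \ref{univ}, and let $\Omega^\xi_T$ be $H_T$ viewed as a partition of $P$. Completeness is clear, and the implication from right to left is Proposition \ref{basic}(4).

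Let $T\not\leq_hV$. By Proposition \ref{avoid}, there is $A\in\calL^\xi(P,T)$ with $A(x)\neq H_V(x,x)$ for all $x$. Then $A$ is not a section of $H_V$, so $A\notin\Gamma^\xi(P,V)$. But $A$ is a section of $H_T$. By Proposition \ref{basic}(1), $\Omega^\xi_T\notin\Gamma^\xi(P,V)$. \qed

\medskip
We write $\Omega_T$ for $\Omega^0_T$. By the theorem, $T\leq_hV$ iff $\Sigma(\N,T)\subseteq\Sigma(\N,V)$; in particular $\leq_h$ is a preorder. For finite Borel ranks the theorem is due to Selivanov \cite{s21}. For sets compare \cite{gqt}, and for the boldface hierarchy see \cite{km}.

\subsection{Transfer along embeddings}

Let $b$ range over the singletons if $P=\N$, and over the cylinders if $P=\calC$. A {\em computable embedding} of $P$ into an effective space $X$ is a computable map $h:P\to X$ together with uniformly effectively open sets $O_b\subseteq X$ such that $h^{-1}(O_b)=b$. Such an $h$ is injective, and its inverse is computable on $h(P)$. The embedding is {\em separated} if $O_b\cap O_{b'}=\emptyset$ whenever $b\cap b'=\emptyset$.

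A term $T$ is {\em confluent} if some color belongs to $c(t(\lambda))$ for every leaf $\lambda$ of $T$.

\begin{Proposition}\label{transfer}
Let $h:P\to X$ be a computable embedding, and suppose that $h$ is separated or $T$ is confluent. Then every $A\in\Sigma(P,T)$ has the form $A^*\circ h$ with $A^*\in\Sigma(X,T)$.
\end{Proposition}

{\em Proof.} Let $p$ be a selector of a family for $A$. For $\tau\neq\varepsilon$, write $\{x\mid\tau\sqsubseteq p(x)\}$ as the union of a c.e.\ set $I_\tau$ of basic sets. We may assume $I_\tau\supseteq I_\sigma$ for $\tau\sqsubseteq\sigma$. Put $U_\varepsilon=X$ and $U_\tau=\bigcup_{b\in I_\tau}O_b$. Let $E$ be the union of the sets $U_\tau\cap U_\sigma$ over all incomparable $\tau,\sigma$. Then $E$ is effectively open and misses $h(P)$. It is empty if $h$ is separated.

Consider the $T$-family $G_\tau=U_\tau\cup E$. The sets $X_\tau=\tilde G_\tau\setminus E$ partition $X\setminus E$, and $h(p^{-1}(\tau))\subseteq X_\tau$. Moreover, $\tilde G_\tau=X_\tau\cup E$ if $\tau$ is a leaf, and $\tilde G_\tau=X_\tau$ otherwise.

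By Proposition \ref{basic}(1,5), the restriction of $A\circ h^{-1}$ to $h(p^{-1}(\tau))$ extends to a member of $\Sigma(X_\tau,t(\tau))$. This defines $A^*$ outside $E$. If $E\neq\emptyset$, let $A^*$ be constant on $E$, with a color common to all the leaves. By Proposition \ref{basic}(2,3), $\{G_\tau\}$ is a family for $A^*$. \qed

\medskip
For $i\in c(T)$, let $T^i$ be the labeled subtree of $T$ consisting of those $\tau$ for which $i\in c(t(\sigma))$ for some $\sigma\sqsupseteq\tau$. It is confluent, and $T^i\leq_hT$.

\begin{Proposition}\label{two}
If $k=2$, then every term $T$ satisfies $T\leq_hT^i$ for some $i\in c(T)$.
\end{Proposition}

{\em Proof.} If $c(a)=\{j\}$ and $j\in c(b)$, then $a\leq_hb$ by Proposition \ref{basic}(2) and Theorem \ref{base}.

Suppose first that some label of $T$ contains both colors. Let $S\subseteq T^0$ be the set of nodes $\sigma$ having an extension $\sigma^+\sqsupseteq\sigma$ with such a label, and fix one $\sigma^+$ for each $\sigma\in S$. Map $S$ identically, and map $\tau\notin S$ to $\sigma^+$, where $\sigma$ is the longest prefix of $\tau$ in $S$. This is a morphism into $T^0$.

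Now suppose that each label contains only one color. Let $n(\tau)$ be the number of color changes on the path from the root to $\tau$. Choose $\lambda$ maximizing $n$, and let $i$ be its color. Map $\tau$ to the shortest $\sigma\sqsubseteq\lambda$ with $n(\sigma)=n(\tau)$. The color of a node is determined by the parity of $n$, so this is a morphism into $T^i$. \qed

\begin{Corollary}\label{emb}
If $\N$ has a separated computable embedding into $X$, then the EWH in $X$ strongly does not collapse. If $\calC$ has one, then it strongly uniformly does not collapse. For $k=2$, any computable embedding suffices in both assertions.
\end{Corollary}

{\em Proof.} Apply Proposition \ref{transfer} to $\Omega_T$. If $\Omega_T^*$ lies in the level of $V$, then so does $\Omega_T=\Omega_T^*\circ h$, and hence $T\leq_hV$. For $k=2$, first replace $T$ by the equivalent confluent term from Proposition \ref{two}. \qed

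\section{Effective Wadge hierarchy in metric spaces}\label{metric}

\subsection{Wide spaces}

Call an effective space {\em wide} if it has a uniform infinite sequence of pairwise disjoint nonempty effectively open sets. In a computable metric space we can search for a special point in each of these sets. So a wide computable metric space admits a separated computable embedding of $\N$.

\begin{Proposition}\label{narrow}
Let $X$ be a computable metric space that is not wide. Then $\Sigma^0_1(X)=\Pi^0_1(X)$, every special point is isolated, and the completion of $X$ is compact and zero-dimensional.
\end{Proposition}

{\em Proof.} Since $X$ is dense in its completion, the completion is not wide either. The first two conclusions pass from the completion to $X$. So we may assume that $X$ is complete.

Suppose $X$ is not totally bounded. Then there is a rational $r>0$ such that, for any finitely many special points, some special point is at distance $>2r$ from all of them. Repeated search gives a computable sequence of disjoint balls of radius $r$, a contradiction. Hence $X$ is compact.

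Next let $U=\bigcup_jB(a_j,r_j)$ be the union of a computable sequence of balls. The function
$$f(x)=\sum_j2^{-j}\min\{1,\max\{0,r_j-d(x,a_j)\}\}$$
is computable, and $U=\{x\mid f(x)>0\}$. Suppose $U$ is not closed. Then $f$ takes arbitrarily small positive values, and by density it does so at special points. Put $c_0=1$. Given $c_n$, search for a special point $q$ and a rational $c_{n+1}$ with $0<c_{n+1}<f(q)<c_n$. The sets $f^{-1}((c_{n+1},c_n))$ show that $X$ is wide, a contradiction.

Thus every effectively open set is clopen, and in particular $X$ is zero-dimensional. Conversely, by compactness every clopen set is a finite union of balls. So $\Sigma^0_1(X)$ is exactly the class of clopen sets, and it equals $\Pi^0_1(X)$. Finally, $X\setminus\{q_n\}$ is effectively open, hence closed, so $q_n$ is isolated. \qed

\medskip
Write $T\leq^1V$ if for every $\tau\in T$ there is $\sigma\in V$ with $t(\tau)\leq_hv(\sigma)$. On $\mathcal{T}_\omega(\bar k)$ this is the relation $\leq^1$ of \cite{s21}.

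\begin{Proposition}\label{middle}
Let $X$ be an infinite computable metric space that is not wide. Then $\Sigma(X,T)\subseteq\Sigma(X,V)$ iff $T\leq^1V$.
\end{Proposition}

{\em Proof.} Let $T\leq^1V$ and $A\in\Sigma(X,T)$. By Proposition \ref{narrow}, $\calL_0(X)$ is a Boolean algebra. Hence the components of a family for $A$ can be shrunk to a partition of $X$ into $\calL_0$-sets. Since $t(\tau)\leq_hV$ for all $\tau$, Proposition \ref{basic}(3,4) gives $A\in\Sigma(X,V)$.

For the converse, let $Y$ be the set of special points. It is infinite, and its points are isolated. The relations $q_m=q_n$ and $B(q_n,r)=\{q_n\}$ are $\Pi^0_1$. So there are $\emptyset'$-computable functions $g,b$ such that $h(n)=q_{g(n)}$ is a bijection from $\N$ onto $Y$ and the ball with number $b(n)$ is $\{h(n)\}$.

For $\xi>0$ the bijection $h$ identifies $\calL_\xi(\N)$ with $\calL_\xi(Y)$. Indeed, if $S\in\calL_\xi(Y)$, then $h^{-1}(S)=g^{-1}(\{m\mid q_m\in S\})$ lies in $\calL_\xi(\N)$ by (F1) and (F4). If $S\in\calL_\xi(\N)$, then $b(S)\in\calL_\xi(\N)$ by (F4). The set $h(S)$ is the union of the balls with numbers in $b(S)$, so it lies in $\calL_\xi(Y)$ by (F1). Consequently $h$ also identifies the classes $\calL^1(\cdot,\cdot)$ of corresponding subspaces.

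For a label $a$, put $a'=S$ if $a=s_0(S)$, and $a'=a$ otherwise. As in (\ref{shift}), we have $\Sigma(Z,a)=\calL^1(Z,a')$ in every space $Z$.

Now assume $\Sigma(X,T)\subseteq\Sigma(X,V)$, and fix $a=t(\tau)$. Let $\Omega=\Omega^1_{a'}$ be the partition of $\N$ from Theorem \ref{base}. Then $\Omega\circ h^{-1}\in\Sigma(Y,a)$. By Proposition \ref{basic}(5) it extends to some
$$A\in\Sigma(X,a)\subseteq\Sigma(X,T)\subseteq\Sigma(X,V).$$
Take the components of a $V$-family for $A$, make them disjoint, and pull them back by $h$. This partitions $\N$ into $\calL_1$-sets $N_\sigma$ with $\Omega|_{N_\sigma}\in\calL^1(N_\sigma,v(\sigma)')$. For $i=0,1$ let
$$V_i=i\cdot\bigsqcup_{\sigma\in V}v(\sigma)'.$$
By Proposition \ref{basic}(3,4), $\Omega\in\calL^1(\N,V_i)$. Hence there are morphisms $a'\to V_0$ and $a'\to V_1$. By Proposition \ref{basic}(2,4), the root label of $a'$ cannot be $\leq_h$ both $0$ and $1$. So one of the two morphisms sends the root, and therefore all of $a'$, into an immediate subtree $v(\sigma)'$. Thus $a'\leq_hv(\sigma)'$, which gives $\Sigma(\N,a)\subseteq\Sigma(\N,v(\sigma))$. By Theorem \ref{base}, $a\leq_hv(\sigma)$. \qed

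\subsection{Main results}

\begin{Theorem}\label{main}
For every computable metric space $X$ and every $2\leq k\leq\omega$, the following are equivalent:
\begin{enumerate}
\item the EWH of $k$-partitions in $X$ strongly does not collapse;
\item it does not collapse;
\item $\Sigma^0_1(X)\neq\Pi^0_1(X)$;
\item $X$ is wide.
\end{enumerate}
Moreover, for all terms $T,V$,
$$\Sigma(X,T)\subseteq\Sigma(X,V)\iff
\begin{cases}
T\leq_hV&\text{if $X$ is wide,}\\
T\leq^1V&\text{if $X$ is infinite and not wide,}\\
c(T)\subseteq c(V)&\text{if $X$ is finite.}
\end{cases}$$
\end{Theorem}

{\em Proof.} The implication (1)$\Rightarrow$(2) is trivial. The terms $0\cdot1$ and $1\cdot0$ are incomparable and name $\Sigma^0_1$ and $\Pi^0_1$, which gives (2)$\Rightarrow$(3). Proposition \ref{narrow} gives (3)$\Rightarrow$(4), and Corollary \ref{emb} gives (4)$\Rightarrow$(1).

The first case of the formula now follows from Proposition \ref{basic}(4), and the second is Proposition \ref{middle}. If $X$ is finite, then by Proposition \ref{basic}(2,3) the level $\Sigma(X,T)$ consists of all functions $X\to c(T)$. \qed

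\medskip
We next determine exactly where the second case occurs. By a {\em copy} of $X$ we mean a computable Polish space homeomorphic to $X$. An {\em atomic Stone space} is a compact zero-dimensional metrizable space whose isolated points are dense. We write $X'$ for the set of non-isolated points of $X$. Two known results are needed.
\begin{itemize}
\item[(A)] If a computable Polish space is compact and zero-dimensional, then its Boolean algebra of clopen sets has a computable presentation \cite{hmn}. Equivalently (see \cite{hks}), the space is homeomorphic to $[R]$ for a computable tree $R\subseteq2^{<\omega}$ without leaves.
\item[(B)] If $X,Y$ are infinite atomic Stone spaces and $X',Y'$ are homeomorphic, then $X,Y$ are homeomorphic \cite{pe}.
\end{itemize}

\begin{Theorem}\label{top}
Let $X$ be an infinite computable Polish space.
\begin{enumerate}
\item If $X$ is not an atomic Stone space, then the EWH strongly does not collapse in every copy of $X$.
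\item If $X$ is an atomic Stone space, then it has a copy in which the EWH strongly does not collapse, and also a copy in which $\Sigma^0_1=\Pi^0_1$.
\end{enumerate}
\end{Theorem}

{\em Proof.} (1) By Proposition \ref{narrow}, every copy of $X$ is wide.

(2) Take $R$ as in (A), and let $S$ be the set of strings having two incomparable extensions in $R$. Then $S$ is an infinite c.e.\ tree, and $[S]=[R]'$ is homeomorphic to $X'$. Enumerate $S$ without repetitions as $\sigma_0,\sigma_1,\ldots$

Let $X_0$ be the closure in $\{0,1,2\}^\omega$ of the special points $\sigma_n222\cdots$. The pairwise disjoint cylinders $[\sigma_n2]$ isolate these points, and $X_0'=[S]$. So $X_0$ is wide, and by (B) it is a copy of $X$.

For the second copy we send $[S]$ to a set of 1-generic points. Let $\{G_e\}$ be the standard list of effectively open subsets of $\calC$. The oracle $\emptyset'$ can decide whether a cylinder meets $G_e$ and, if it does, find a subcylinder inside $G_e$. Hence there is a $\emptyset'$-computable map $\varphi:2^{<\omega}\to2^{<\omega}$ such that, for all $\sigma$ and $j<2$,
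\begin{itemize}
\item[(i)] $\varphi(\sigma j)\sqsupseteq\varphi(\sigma)1j$;
\item[(ii)] $[\varphi(\sigma)]$ is contained in $G_{|\sigma|}$ or disjoint from it.
\end{itemize}
The map $\Phi(x)=\bigcup_m\varphi(x{\restriction}m)$ is a topological embedding of $\calC$ into itself, and each of its values has infinitely many ones.

By the limit lemma, $\varphi$ is the pointwise limit of a computable sequence of maps $\varphi_n$. We may assume that every $\varphi_n$ satisfies (i): proceeding by induction on length, replace a value $\varphi_n(\sigma j)$ violating (i) by $\varphi_n(\sigma)1j$. This does not change the limit. Let $X_1$ be the closure in $\calC$ of the special points
$$q_n=\varphi_n(\sigma_n)000\cdots.$$

Every subsequence of $\{\sigma_n\}$ has a further subsequence converging to a point $x\in[S]$, and every $x\in[S]$ is such a limit. Along such a subsequence, for each $m$ we eventually have $\sigma_n\sqsupseteq x{\restriction}m$ and $\varphi_n(x{\restriction}m)=\varphi(x{\restriction}m)$. Therefore $q_n\to\Phi(x)$ along it. Thus the cluster points of the sequence $\{q_n\}$ are exactly the points of $\Phi([S])$, and no $q_n$ is among them. It follows that all $q_n$ are isolated in $X_1$ and that $X_1'=\Phi([S])$. By (B), $X_1$ is a copy of $X$.

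Every effectively open subset of $X_1$ has the form $G_e\cap X_1$. By (ii), no point of $\Phi([S])$ lies on its boundary, and an isolated point cannot lie there either. So the set is clopen, and by compactness its complement is a finite union of balls. Hence $\Sigma^0_1(X_1)=\Pi^0_1(X_1)$. \qed

\medskip
The idea of absorbing the errors of an approximation into extra isolated points is familiar from Remmel's work on Boolean algebras \cite{re}. Infinite spaces that are not wide are also related to the failure of the computable version of Conidis's tree antichain theorem, see \cite{cgp}.

\begin{Theorem}\label{unif}
If the isolated points of a computable Polish space $X$ are not dense, then the EWH in $X$ strongly uniformly does not collapse. The same conclusion holds for every non-degenerate interval of $\mathbb{R}$.
\end{Theorem}

{\em Proof.} Let $O_\varepsilon$ be a ball containing no isolated points. Given $O_\sigma=B(a,r)\subseteq O_\varepsilon$, search for special points $a_0,a_1$ and a rational $0<r'<r/2$ such that
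$$d(a_0,a_1)>2r'\quad\text{and}\quad d(a,a_j)+r'<r\ \text{ for }j<2.$$
The search succeeds because $O_\sigma$ contains two distinct special points. Put $O_{\sigma j}=B(a_j,r')$. For $x\in\calC$, let $h(x)$ be the unique point of $\bigcap_mO_{x\restriction m}$. This is a separated computable embedding of $\calC$, so Corollary \ref{emb} applies. For an interval, carry out the construction in $\mathbb{R}$ with $O_\varepsilon$ inside the interval. \qed

\medskip
The hypothesis cannot be weakened to ``$X$ is uncountable'': apply Theorem \ref{top}(2) to the space $X_0$ built from $S=2^{<\omega}$. Also, Theorem \ref{main} does not extend to levels named by infinite computable well-founded trees, even for $X=\N$. The reason is Ershov's theorem \cite{er} that every $\Delta^0_2$-set lies in the difference level of some notation for $\omega^2$.

\section{EWH in some other spaces}\label{other}

We begin with the Scott domain. Its Borel and difference levels were studied in \cite{bg}.

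\begin{Theorem}\label{scott}
For all terms $T,V$, we have $\Sigma(P\omega,T)\subseteq\Sigma(P\omega,V)$ iff $T^i\leq_hV$ for every $i\in c(T)$. The EWH in $P\omega$ strongly uniformly does not collapse for $k=2$, and it collapses for every $k\geq3$.
\end{Theorem}

{\em Proof.} Let $\{U_\tau\}$ be a family for $A\in\Sigma(P\omega,T)$, and let $i=A(\omega)$. Every nonempty $U_\tau$ contains the top element $\omega$. In that case $\omega\in\tilde U_\sigma$ for some $\sigma\sqsupseteq\tau$, so $i\in c(t(\sigma))$ and $\tau\in T^i$. Therefore $A\in\Sigma(P\omega,T^i)$, and we obtain
$$\Sigma(P\omega,T)=\bigcup_{i\in c(T)}\Sigma(P\omega,T^i).$$
The map $x\mapsto\{2n+x(n)\mid n<\omega\}$ is a computable embedding of $\calC$ into $P\omega$, and $T^i$ is confluent. By Proposition \ref{transfer} and Theorem \ref{base}, $\Sigma(P\omega,T^i)\subseteq\Sigma(P\omega,V)$ iff $T^i\leq_hV$. This proves the first assertion.

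The assertion for $k=2$ follows from Corollary \ref{emb}. For $k\geq3$ take
$$T=0\cdot(1\cdot(0\sqcup2)),\qquad V=0\cdot((1\cdot0)\sqcup(1\cdot2)).$$
The terms $T^0,T^1,T^2$ are the chains colored $010$, $01$ and $012$, and all of them are $\leq_hV$. But $T\not\leq_hV$, because no node of $V$ colored $1$ has extensions of both colors $0$ and $2$. \qed

\medskip
So condition (3) of Theorem \ref{main} is not sufficient for non-metrizable spaces. Up to an oracle, and for all $k$ taken together, the analogue of condition (4) is the exact criterion in every space.

\begin{Theorem}\label{cone}
For any effective space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has infinitely many pairwise disjoint nonempty open sets;
\item relative to every oracle in some Turing cone, the EWH in $X$ strongly does not collapse for all $2\leq k\leq\omega$;
\item for each finite $k\geq2$, the EWH in $X$ does not collapse relative to some oracle.
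\end{enumerate}
\end{Theorem}

{\em Proof.} Assume (1), and choose a point in each set of an infinite disjoint sequence. Relative to any sufficiently strong oracle this is a separated computable embedding of $\N$. Since Section \ref{ncol} relativizes, (2) follows. Clearly (2) implies (3).

Suppose (1) fails. Then the Boolean algebra of regular open sets has no infinite family of pairwise disjoint nonzero elements, so it is finite. Disjoint open sets have disjoint regularizations. Hence, for some $n\geq2$, there are no $n$ pairwise disjoint nonempty open sets. Let
$$T=0\cdot(1\cdot(2\sqcup3\sqcup\cdots\sqcup(n+1))).$$
Let $T_j$ be $T$ without the leaf colored $j$, and obtain $V$ from $T_2,\ldots,T_{n+1}$ by identifying their roots. Then $T_j\leq_hV$ for all $j$, but $T\not\leq_hV$.

In a family for $A\in\Sigma(X,T)$ the $n$ open sets at the leaves are pairwise disjoint, because $A$ takes different constant values on them. One of them is therefore empty, so $A\in\Sigma(X,T_j)\subseteq\Sigma(X,V)$ for some $j$. This argument holds relative to every oracle, so (3) fails. \qed

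\medskip
Without oracles, the metric and quasi-Polish cases differ sharply. Call a property {\em $\Sigma^1_1$-hard} for a class of spaces if, from a computable tree $R\subseteq\omega^{<\omega}$, one can uniformly construct a space in the class that has the property iff $[R]\neq\emptyset$.

\begin{Theorem}\label{hard}
Fix $2\leq k\leq\omega$.
\begin{enumerate}
\item For computable metric spaces, non-collapse is expressed by a $\Sigma^0_3$ condition on an index of the space.
\item For computable quasi-Polish spaces, each of the four versions of non-collapse is $\Sigma^1_1$-hard, even among spaces that are not wide.
\item For computable Polish spaces, both uniform versions are $\Sigma^1_1$-hard.
\end{enumerate}
\end{Theorem}

{\em Proof.} (1) A computable metric space is wide iff some total computable function lists pairwise disjoint balls. Disjointness of two balls is $\Pi^0_1$, since it can be tested on special points. Now apply Theorem \ref{main}.

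(2) By Theorem \ref{top}, fix an infinite computable Polish space $Z$ that is not wide. Let $D$ be the set of pairs $(F,\tau)$, where $F$ is a finite tree and $\tau\in F$. Order it by $(F,\tau)\leq(F',\tau')$ iff $F=F'$ and $\tau\sqsubseteq\tau'$. For each $F$, effectively find pairwise disjoint balls $Z_{F,\lambda}$ of $Z$, indexed by the leaves $\lambda$ of $F$. For $u=(F,\tau)$, put $Z_u=\bigcup_{\lambda\sqsupseteq\tau}Z_{F,\lambda}$.

Let $X$ be the disjoint union of the sets $Z$ and $[R]\times\calC\times D$. Its base consists of the balls of $Z$ and the sets
$$N(\rho,\sigma,u)=Z_u\cup\big(([\rho]\cap[R])\times[\sigma]\times\{u'\mid u'\geq u\}\big).$$
The intersection of $N(\rho,\sigma,u)$ and $N(\rho',\sigma',u')$ is again of this form if the parameters are comparable in all three coordinates. Otherwise it equals $Z_u\cap Z_{u'}$. So $X$ is an effective space. The subspace $Z$ is dense and keeps its effectively open sets, uniformly. Hence $X$ is not wide.

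We check that $X$ is computable quasi-Polish. A {\em condition} is a ball of $Z$, or a triple $(\rho,\sigma,u)$ with $\rho\in R$ and $|\sigma|=|\rho|$. Each condition names a basic set. Say that $B(a',r')$ is {\em formally inside} $B(a,r)$ if $d(a,a')+r'<r$. Define successors of conditions as follows.
\begin{itemize}
\item The successors of a ball are the balls formally inside it with at most half its radius.
\item The successors of $(\rho,\sigma,u)$ are the conditions $(\rho',\sigma',u')$ with $\rho'\sqsupset\rho$, $\sigma'\sqsupset\sigma$ and $u'\geq u$, together with the balls formally inside one of the balls that make up $Z_u$.
\end{itemize}
The sets of successors are nonempty and uniformly c.e. So elements of $\calN$ can be used to code all infinite chains of successive conditions. Such a chain names a decreasing neighborhood base of a unique point. If the chain reaches a ball, this follows from the completeness of $Z$; otherwise it holds because $u$ stabilizes. The resulting map $\calN\to X$ is computable and onto. It sends the cylinder coding a finite chain onto the basic set named by the last condition, so it is effectively open.

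If $[R]=\emptyset$, then $X=Z$ and the EWH collapses. Now let $y_0\in[R]$, and let $T$ be a term with underlying tree $F$. Let $p:\calC\to T$ be a selector of a family for $\Omega_T$. By Proposition \ref{basic}(5), extend $\Omega_T|_{p^{-1}(\tau)}$ to some $A_\tau\in\Sigma(\calC,t(\tau))$.

Put $U_\varepsilon=X$, and $U_\tau=N(\varepsilon,\varepsilon,(F,\tau))$ for $\tau\neq\varepsilon$. Incomparable nodes receive disjoint sets, so the components partition $X$. The component $\tilde U_\tau$ contains $[R]\times\calC\times\{(F,\tau)\}$. On this subspace set $A(y,x,(F,\tau))=A_\tau(x)$, and extend it to a member of $\Sigma(\tilde U_\tau,t(\tau))$ by Proposition \ref{basic}(1,5). Then $A\in\Sigma(X,T)$, and $\Omega_T=A\circ h$ for the continuous map $h(x)=(y_0,x,(F,p(x)))$. By Theorem \ref{base}, $A\in\bfSig(X,V)$ implies $T\leq_hV$. Thus the EWH in $X$ strongly uniformly does not collapse.

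(3) We may assume that the strings in $R$ contain no zeros. Let $X$ be the closure in $\calN\times\calC$ of the special points $(\rho00\cdots,\sigma00\cdots)$ with $\rho\in R$ and $|\sigma|=|\rho|$. These points are isolated, and the remaining points of $X$ form $[R]\times\calC$. If $[R]=\emptyset$, then $X$ is discrete, so $\Sigma(X,0\cdot1)\subseteq\bfSig(X,1\cdot0)$. Otherwise the partitions $(y,x)\mapsto\Omega_T(x)$ witness strong uniform non-collapse, as one sees by composing with $x\mapsto(y_0,x)$ for some $y_0\in[R]$. \qed

\medskip
Theorem \ref{hard} rules out hyperarithmetical criteria for the uniform property, but not a topological description like that in Theorem \ref{top}. By Theorems \ref{top} and \ref{unif}, a compact zero-dimensional computable Polish space has the uniform property in all its copies iff its isolated points are not dense. We do not know such a description for arbitrary Polish spaces.

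\end{document}
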